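# A direct computation of the Chow rings of $B\mathrm{GL}_n(\mathbb F_q)$, $B\mathrm{Sp}_{2n}(\mathbb F_q)$ and $B\mathrm{SL}_n(\mathbb F_q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Brokemper's presentations of the Chow rings of these classifying spaces over $\mathbb C$. The main step shows that the kernel of restriction from rank $n$ to rank $n-1$ is generated by the top Chern class of the Brauer lift. This step uses one stratification of a vector space and the double coset formula. For the symplectic groups, the proof also removes the hypothesis $q\equiv1\pmod 4$ at the prime $2$.

## 1. Introduction

Let $q$ be a power of a prime $p$. We regard finite groups as algebraic groups over $\mathbb C$, and write $CH^*BG$ for Totaro's Chow ring of the classifying space [To1].

Fix an embedding $\iota:\overline{\mathbb F}_p^{\,\times}\to\mathbb C^\times$. The *Brauer lift* of the natural representation of a matrix group over $\mathbb F_q$ is the virtual character $\rho(g)=\sum\iota(\alpha)$, where $\alpha$ runs through the eigenvalues of $g$ with multiplicity. Put $c_i=c_i(\rho)$.

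**Theorem.**

1. *After inverting $2p$, or only $p$ if $q\equiv1\pmod4$,*
$$CH^*B\mathrm{GL}_n(\mathbb F_q)=\mathbb Z[c_1,\dots,c_n]\big/\big((q^i-1)c_i:1\le i\le n\big).$$
2. *After inverting $p$,*
$$CH^*B\mathrm{Sp}_{2n}(\mathbb F_q)=\mathbb Z[c_2,c_4,\dots,c_{2n}]\big/\big((q^{2i}-1)c_{2i}:1\le i\le n\big).$$
3. *After inverting $p(q-1)$,*
$$CH^*B\mathrm{SL}_n(\mathbb F_q)=\mathbb Z[c_2,\dots,c_n]\big/\big((q^i-1)c_i:2\le i\le n\big).$$

This contains Theorem A of Brokemper [Br], which in part 2 also inverts $2$ unless $q\equiv1\pmod4$.

### Earlier work

Quillen [Qu] computed the mod $\ell$ cohomology of $\mathrm{GL}_n(\mathbb F_q)$ for primes $\ell\ne p$. Guillot [Gu1] adapted his argument to Chow rings. He computed $CH^*B\mathrm{GL}_n(\mathbb F_q)$ modulo odd primes $\ell\neq p$, and modulo $\ell^b$ when $\ell^b\mid q-1$. In [Gu2] he described the mod $\ell$ Chow rings of other Chevalley groups as Weyl group invariants, under restrictions on $\ell$ and $q$.

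Brokemper found the integral presentations above. He first computes over $\overline{\mathbb F}_p$, using Lang's theorem and Brion's description of the equivariant Chow ring of a flag variety. He then shows that specialization from characteristic $0$ is bijective, using étale homology and Weir's description of the Sylow subgroups.

The proofs of both Guillot and Brokemper rest on Totaro's theory of cyclic products [To1, §§7–9]. That theory constructs power operations on cycles and compares them with homology, and it is applied inductively to iterated wreath products.

### What is new

Our proof is an induction on $n$, like the usual computation for $B\mathrm{GL}_n(\mathbb C)$. The new step is the direct proof of Proposition 4, which identifies the kernel of restriction to rank $n-1$. We do not use the theory of cyclic products, the Chow rings of symmetric groups, Chow groups in characteristic $p$, or specialization. Topology enters only through the cohomology of a group acting freely on a sphere.

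The proof also covers $\mathrm{Sp}_{2n}(\mathbb F_q)$ at the prime $2$ for every odd $q$. This case needs a new argument even when $q\equiv1\pmod4$. The proof of [Br, Proposition 5.1] asserts that the Sylow $2$-subgroups are then products of iterated wreath products of cyclic groups, but those of $\mathrm{Sp}_2(\mathbb F_5)$ are quaternion.

Several ideas are borrowed. Finding generators by stratifying a representation is Vezzosi's method [Ve, MV], which Vistoli applied to a monomial group in [Vi, §6]. The Adams operation argument for the relations, and the subgroups and invariants in §§4.1–4.2, follow Quillen and Guillot. Lemma 2(b) is an elementary instance of the familiar compatibility of transfers with external powers.

## 2. Notation and standard facts

We treat two families together.

| $G_n=G_n(q)$ | $\epsilon$ | $u=q^\epsilon$ | $y_i=c_{\epsilon i}$ |
|---|---|---|---|
| $\mathrm{GL}_n(\mathbb F_q)$ | $1$ | $q$ | $c_i$ |
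| $\mathrm{Sp}_{2n}(\mathbb F_q)$ | $2$ | $q^2$ | $c_{2i}$ |

The group $G_n$ acts on $E^n$, where $E=\mathbb F_q^\epsilon$. Its order is a power of $p$ times $\prod_{i=1}^n(u^i-1)$.

Fix a prime $\ell\ne p$. **If $\ell=2$, assume $u\equiv1\pmod4$.** This is automatic in the symplectic case. Write $A(G)=CH^*(BG)/\ell$, and write $A_G(X)$ for equivariant Chow groups modulo $\ell$.

We use the following general facts about finite groups acting on quasi-projective varieties.

**Equivariant Chow groups** [EG]. For a closed invariant subset $Z\subset X$, the localization sequence
$$A_G(Z)\to A_G(X)\to A_G(X\smallsetminus Z)\to0$$
is exact. For a representation $V$ we have $A_G(V)=A(G)$. Hence $A(G)\to A_G(X)$ is onto when $X$ is an invariant open subset of a representation. We also have $A_G(G\times^LX)=A_L(X)$ for a subgroup $L$, and $A_G(X)=A_{G/K}(X/K)$ for a normal subgroup $K$ acting freely.

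**Chern classes** [Fu]. Write $e(V)$ for the top Chern class of a representation. It vanishes if $V$ has a nonzero trivial summand. If the zero scheme of an equivariant polynomial map $V\to V'$ has codimension $\dim V'$, its class in $A_G(V)$ is $e(V')$. By the splitting principle, the Adams operations satisfy $c_i(\psi^k\xi)=k^ic_i(\xi)$ for every virtual representation $\xi$.

**Transfer** [To2, Lemma 2.15], [Vi, §4]. The transfer $\operatorname{tr}_H^G$ is push-forward along $G\times^HX\to X$. It satisfies the projection and double coset formulas. It commutes with inflation, that is, pull-back along a surjection of groups. Inner automorphisms act trivially on $CH^*BG$.

The composite $\operatorname{tr}_H^G\operatorname{res}_H^G$ is multiplication by $[G:H]$. Thus $|G|$ kills $CH^{>0}BG$. If $\ell\nmid[G:H]$, then restriction is injective and transfer is surjective, both modulo $\ell$ and after localizing at $\ell$.

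**Brauer lifts** [Gr], [Se, Chapters 15 and 18]. The function $\rho$ is a virtual character of $G_n$. On an $\ell$-subgroup it is the character of an actual representation of dimension $\epsilon n$, in which $g$ has the eigenvalues $\iota(\alpha)$.

Frobenius permutes the eigenvalues of each $g\in G_n$, so $\psi^q\rho=\rho$ and $(q^i-1)c_i=0$. We therefore have a ring homomorphism
$$\Phi:\mathbb Z_{(\ell)}[y_1,\dots,y_n]\big/\big((u^i-1)y_i:1\le i\le n\big)\longrightarrow CH^*(BG_n)_{(\ell)}.$$
Bijectivity can be checked one prime at a time, so parts 1 and 2 of the Theorem follow once we show that $\Phi$ is bijective.

**Rank one.** Let $C$ be a Sylow $\ell$-subgroup of $G_1$. Its order is the $\ell$-part of $u-1$. Let $W$ be the $\epsilon$-dimensional representation of $C$ with character $\rho$.

A nontrivial element of $C$ has no eigenvalue $1$, so **$C$ acts freely on $W\smallsetminus0$**. If $\epsilon=2$, then $\det W$ is trivial, so $c_1(W)=0$. In both families, restriction to $C$ therefore shows that the total Chern class of $\rho$ in $CH^*(BG_1)_{(\ell)}$ is $1+y_1$.

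**Lemma 1.** *The restriction $A(G_n)\to A(G_{n-1})$ sends $y_i$ to $y_i$ for $i<n$, and sends $y_n$ to $0$. Every class in its kernel vanishes on every subgroup of $G_n$ that fixes a nonzero vector of $E^n$.*

*Proof.* The Brauer lift for $G_n$ restricts to that for $G_{n-1}$ plus a trivial representation. On a Sylow $\ell$-subgroup, the lift for $G_{n-1}$ is an actual representation of dimension $\epsilon(n-1)$. This gives the first assertion.

For the second, it suffices to consider an $\ell$-subgroup $P$ fixing a nonzero vector. Since $\ell\ne p$, the space $E^n$ is the direct sum of the fixed space of $P$ and the span of the vectors $gv-v$, for $g\in P$. In the symplectic case these summands are orthogonal, so the fixed space is nondegenerate. In both cases we can split off a fixed copy of $E$. Hence $P$ is conjugate to a subgroup of $G_{n-1}$. ∎

## 3. The kernel of restriction

In this section assume that $u\equiv1\pmod\ell$. Let
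$$M_n=G_1\wr S_n\subset G_n$$
be the group of block monomial matrices. Our assumptions give $v_\ell(u^i-1)=v_\ell(u-1)+v_\ell(i)$ for the $\ell$-adic valuation. Hence **$M_n$ has index prime to $\ell$ in $G_n$**.

Let $e_k\in A(M_k)$ be the restriction of the top class $y_k\in A(G_k)$, with $e_0=1$. We use the same symbol for its pull-backs. Then
$$e_k|_{C\wr S_k}=e(W^k).\tag{1}$$
Indeed, it suffices to compare characters on a Sylow $\ell$-subgroup. There $\rho$ and $W^k$ both have the value $\sum_{\sigma(i)=i}\rho(g_i)$ at $(g_1,\dots,g_k;\sigma)$.

The next lemma is needed only for the symplectic groups.

**Lemma 2.** *Suppose $G_1=\mathrm{SL}_2(\mathbb F_q)$.*

*(a) There is a nonempty finite $C$-stable set $\Lambda$ of lines through $0$ in $W$ such that, if $W^\circ$ is the complement of their union, then $W^\circ/C$ is isomorphic to an open subset of $\mathbb A^2$.*

*(b) Let $\chi$ be a one-dimensional representation of an $\ell$-subgroup $D\subset G_1$. For every $j\ge1$,*
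$$\operatorname{tr}_{D\wr S_j}^{M_j}\,e(\chi^{\oplus j})=0.$$

*Proof.* (a) Choose $\Lambda$ to contain the eigenlines of all non-scalar elements of $C$. If $Z\subset C$ is the subgroup of scalars, then $C/Z$ acts freely on $\mathbb P(W)\smallsetminus\Lambda$. The quotient $Q$ is a proper open subset of $\mathbb P(W)/C\cong\mathbb P^1$, so it is open in $\mathbb A^1$. The map $W^\circ/C\to Q$ is a torsor under $\mathbb G_m/Z\cong\mathbb G_m$. Since $\operatorname{Pic}Q=0$, we get $W^\circ/C\cong Q\times\mathbb G_m$.

(b) Let $U=\operatorname{Ind}_D^{G_1}\chi$, with its coordinates indexed by $G_1/D$, and let $f$ be the product of the coordinates. The group $G_1$ multiplies $f$ by a character with values in the $\ell$-group $\chi(D)$. Since $\mathrm{SL}_2(\mathbb F_q)$ is generated by elements of order $p$, the polynomial $f$ is invariant.

Let $U'\subset U$ be the coordinate hyperplane indexed by the trivial coset. Then $U/U'=\chi$, so $e(\chi^{\oplus j})$ is the class of $(U')^j$ in $U^j$. Its transfer is the class of the sum of the translates of $(U')^j$, indexed by $(G_1/D)^j$. These translates are the products of $j$ coordinate hyperplanes, each occurring once. Their sum is the cycle of zeros of the $M_j$-equivariant map
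$$(f,\dots,f):U^j\to\mathbb C^j,$$
where $\mathbb C^j$ is the permutation representation of $S_j$. The transfer therefore equals $e(\mathbb C^j)$, which is zero because $\mathbb C^j$ has a trivial summand. ∎

For $0\le k\le n$, put $H_k=M_k\times S_{n-k}$. This is both a subgroup and a quotient of $M_k\times M_{n-k}\subset M_n$. Let
$$\tau_k:A(H_k)\to A(M_k\times M_{n-k})\to A(M_n)$$
be inflation followed by transfer.

**Lemma 3.** *Every class in $A(M_n)$ has the form $\sum_{k=0}^n\tau_k(e_ka_k)$ with $a_k\in A(H_k)$.*

*Proof.* Put $N=C\wr S_n$ and $V=W^n$. We find additive generators of $A(N)=A_N(V)$ and transfer them to $M_n$. This suffices because $[M_n:N]$ is prime to $\ell$.

*The stratification.* In the linear case put $\Lambda=\emptyset$ and $W^\circ=W\smallsetminus0$, so that $W^\circ/C\cong\mathbb G_m$. In the symplectic case take $\Lambda$ and $W^\circ$ from Lemma 2(a). Partition $W$ into $\{0\}$, $W^\circ$ and the punctured lines of $\Lambda$. Products of these pieces partition $V$ into strata, which $N$ permutes. The closure of a stratum is a linear subspace, and its boundary is a union of strata of smaller dimension.

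Let $\lambda_1,\dots,\lambda_s$ represent the $C$-orbits in $\Lambda$, with stabilizers $C_1,\dots,C_s$, and put $C_0=C$. (In the linear case $s=0$.) Each $N$-orbit of strata contains one of the form
$$X=\{0\}^k\times(W^\circ)^{j_0}\times\prod_{i=1}^s(\lambda_i\smallsetminus0)^{j_i},$$
whose stabilizer is
$$L=(C\wr S_k)\times\prod_{i=0}^s(C_i\wr S_{j_i}).$$

The normal subgroup $K=\prod_{i=0}^sC_i^{j_i}$ of $L$ acts freely on $X$, and
$$X/K\cong(W^\circ/C)^{j_0}\times\prod_{i=1}^s\mathbb G_m^{j_i}.$$
This is an invariant open subset of a permutation representation of $L/K=(C\wr S_k)\times\prod_iS_{j_i}$. Hence $A(L/K)\to A_L(X)$ is onto.

*Generators of $A(N)$.* Filter $V$ by the dimension of the strata and apply the localization sequence. It shows that $A_N(V)$ is spanned by the push-forwards of the classes $a\in A(L/K)$ along the finite maps $N\times^L\overline X\to V$. These push-forwards are the classes $\operatorname{tr}_L^N\big(a\cdot e(V/\overline X)\big)$. By (1), it follows that $A(M_n)$ is spanned by the classes
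$$\operatorname{tr}_L^{M_n}\Big(a\cdot e_k\cdot\prod_{i=1}^se\big((W/\lambda_i)^{\oplus j_i}\big)\Big),\qquad a\in A(L/K).\tag{2}$$

*Evaluating the transfers.* Suppose $j_i>0$ for some $i\ge1$. Transfer first to the group obtained from $L$ by enlarging the factor $C_i\wr S_{j_i}$ to $M_{j_i}$. Every factor in (2) other than $e((W/\lambda_i)^{\oplus j_i})$ extends to this group. So (2) vanishes, by the projection formula and Lemma 2(b).

Otherwise $L=(C\wr S_k)\times(C\wr S_{n-k})$. Enlarge the second factor to $M_{n-k}$, and then the first to $M_k$. By the projection formula and compatibility with inflation, (2) equals
$$[G_1:C]^{\,n-k}\;\tau_k\big(e_k\operatorname{tr}_{L/K}^{H_k}a\big),$$
which has the required form. ∎

**Proposition 4.** *For $n\geq1$, the kernel of $A(G_n)\to A(G_{n-1})$ is the ideal $(y_n)$. Consequently $A(G_n)$ is generated by $y_1,\dots,y_n$.*

*Proof.* We first show that, for $a\in A(H_k)$,
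$$\tau_k(e_ka)|_{H_j}=\begin{cases}0&\text{if }j<k,\\ e_ka&\text{if }j=k.\end{cases}\tag{3}$$

The cosets of $M_k\times M_{n-k}$ in $M_n$ correspond to the $k$-element subsets $I\subset\{1,\dots,n\}$. The double coset formula has one term for each $H_j$-orbit of such subsets. The term for $I$ is a transfer from the stabilizer of $I$ in $H_j$. The class transferred is a multiple of the pull-back of $y_k\in A(G_k)$ along the action of this stabilizer on $E^I\cong E^k$.

Suppose $I\not\subset\{1,\dots,j\}$. Choose $0\ne v\in E$, and consider the vector of $E^I$ with entry $v$ in all positions greater than $j$ and entry $0$ elsewhere. This vector is nonzero and fixed by the stabilizer, so the term vanishes by Lemma 1. If $j<k$, this disposes of every term. If $j=k$, only $I=\{1,\dots,k\}$ remains, and it contributes $e_ka$. This proves (3).

Now let $z\in A(G_n)$ vanish on $G_{n-1}$. By Lemma 3, write
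$$z|_{M_n}=\sum_{k=0}^n\tau_k(e_ka_k).$$
For $j<n$ the group $H_j$ fixes a nonzero vector of $E^n$, so $z|_{H_j}=0$ by Lemma 1. Restricting to $H_0,H_1,\dots,H_{n-1}$ in turn and using (3), we find that $e_ja_j=0$ for every $j<n$. Thus $z|_{M_n}=e_na_n$, and transferring gives
$$[G_n:M_n]\,z=y_n\operatorname{tr}_{M_n}^{G_n}a_n.$$
The index is prime to $\ell$, so $z\in(y_n)$. The reverse inclusion is part of Lemma 1.

For the last assertion, use induction on $n$ and then on the degree, starting from the trivial group $G_0$. A homogeneous class in $A(G_n)$ agrees on $G_{n-1}$ with a polynomial in $y_1,\dots,y_{n-1}$. The difference is $y_n$ times a class of lower degree. ∎

## 4. Proof of the Theorem

We now drop the assumption $u\equiv1\pmod\ell$.

### 4.1. Subgroups from field extensions

For $h\ge1$ put $m=\lfloor n/h\rfloor$. Restriction of scalars gives inclusions
$$T_h:=G_1(q^h)^m\subset G_m(q^h)\subset G_{mh}(q)\subset G_n(q).$$
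In the symplectic case we compose the form with the trace from $\mathbb F_{q^h}$ to $\mathbb F_q$.

Let $\rho_t$ be the Brauer lift for the $t$-th factor of $T_h$, and put $x_t=c_\epsilon(\rho_t)$. Restriction of scalars replaces an eigenvalue $\alpha$ by $\alpha,\alpha^q,\dots,\alpha^{q^{h-1}}$. Hence $\rho|_{T_h}$ is $\sum_t\sum_{i=0}^{h-1}\psi^{q^i}\rho_t$ plus a trivial representation. Therefore, in $CH^*(BT_h)_{(\ell)}$,
$$c(\rho)|_{T_h}=\prod_{t=1}^m\prod_{i=0}^{h-1}(1+u^ix_t).\tag{4}$$

**Lemma 5.** *If $\ell^b\mid u^h-1$, then the map from the polynomial ring $(\mathbb Z/\ell^b)[x_1,\dots,x_m]$ to $CH^*(BT_h)/\ell^b$ is injective.*

*Proof.* Take $C$ and $W$ as in §2, now for the group $G_1(q^h)$. Then $\ell^b$ divides $|C|$. For $k\ge1$, the group $C$ acts freely on the unit sphere $\Sigma\subset W^k$. The Gysin sequence in integral cohomology gives an exact sequence
$$H^{2\epsilon k-1}(\Sigma/C)\to H^0(BC)\xrightarrow{\;e(W)^k\;}H^{2\epsilon k}(BC)\to0.$$
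The first map has image $|C|\mathbb Z$, because $\Sigma\to\Sigma/C$ has degree $|C|$. So $H^{2\epsilon k}(BC)$ is cyclic of order $|C|$, generated by $e(W)^k$.

By the Künneth theorem, $H^*(BC)^{\otimes m}\to H^*(BC^m)$ is split injective. Hence the images of the $x_t$ under the ring homomorphism $CH^*BT_h\to H^*(BC^m)$ generate an additive direct summand
$$\mathbb Z[x_1,\dots,x_m]\big/\big(|C|x_1,\dots,|C|x_m\big).$$
Reducing modulo $\ell^b$ proves the lemma. ∎

### 4.2. Surjectivity of $\Phi$

Let $h$ be the order of $u$ modulo $\ell$. By the order formula, $G_m(q^h)$ has index prime to $\ell$ in $G_n(q)$.

Proposition 4 applies to $G_m(q^h)$. The generators it provides restrict on $T_h$ to the elementary symmetric polynomials in $x_1,\dots,x_m$, which are algebraically independent by Lemma 5. Thus restriction gives
$$A(G_n(q))\hookrightarrow A(G_m(q^h))\cong\mathbb F_\ell[x_1,\dots,x_m]^{S_m}\subset A(T_h).$$

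Raising the coordinates of the $t$-th block $\mathbb F_{q^h}^{\,\epsilon}$ to the $q$-th power defines an element of $G_n(q)$. This element normalizes $T_h$ and replaces $\rho_t$ by $\psi^q\rho_t$. So it sends $x_t$ to $ux_t$ and fixes the other variables. The image of $A(G_n(q))$ therefore lies in
$$\mathbb F_\ell[x_1^h,\dots,x_m^h]^{S_m}.$$

Modulo $\ell$ we have $\prod_{i=0}^{h-1}(1+u^ix)=1-(-x)^h$. By (4), the class $y_{jh}$ restricts, up to sign, to the $j$-th elementary symmetric polynomial in the $x_t^h$. Hence $y_h,y_{2h},\dots,y_{mh}$ generate $A(G_n(q))$.

So $\Phi$ is onto modulo $\ell$. Its cokernel is killed by a power of $\ell$, and is therefore zero.

### 4.3. Injectivity of $\Phi$

Let $f\in\mathbb Z_{(\ell)}[y_1,\dots,y_n]$ be a polynomial that vanishes in $CH^*(BG_n)_{(\ell)}$. Delete from $f$ every term divisible by some $(u^i-1)y_i$. We must show that no term remains.

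Suppose otherwise. Let $b-1$ be the least $\ell$-adic valuation of a remaining coefficient, and let $h$ be the order of $u$ modulo $\ell^b$. If $y_i$ occurs in a remaining term with coefficient $a$, then
$$v_\ell(u^i-1)>v_\ell(a)\ge b-1,$$
so $h\mid i$. Thus $f$ is a polynomial in $y_h,y_{2h},\dots,y_{mh}$, and it is nonzero modulo $\ell^b$.

Restrict to $T_h$, and order the monomials in the $x_t$ lexicographically. By (4), the leading term of $y_{jh}$ is a unit times $(x_1\cdots x_j)^h$. Distinct monomials in $y_h,\dots,y_{mh}$ therefore have distinct leading monomials, with unit coefficients. So $f$ becomes a nonzero element of $(\mathbb Z/\ell^b)[x_1,\dots,x_m]$, contradicting Lemma 5.

This proves parts 1 and 2 of the Theorem.

### 4.4. The special linear group

Let $\ell\nmid p(q-1)$; in particular, $\ell$ is odd. Since $q-1$ is a unit, $c_1$ vanishes $\ell$-locally. By part 1, it suffices to show that
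$$\operatorname{res}:CH^*(B\mathrm{GL}_n(\mathbb F_q))_{(\ell)}\to CH^*(B\mathrm{SL}_n(\mathbb F_q))_{(\ell)}$$
is an isomorphism.

Let $h$ be the order of $q$ modulo $\ell$, and put $m=\lfloor n/h\rfloor$. If $m=0$, both groups have order prime to $\ell$ and there is nothing to prove. Otherwise, by the index computations in §3 and §4.2, the subgroup $\mathbb F_{q^h}^\times\wr S_m$ contains a Sylow $\ell$-subgroup $P$ of $\mathrm{GL}_n(\mathbb F_q)$. Since $\ell\nmid q-1$, we have $P\subset\mathrm{SL}_n(\mathbb F_q)$.

Choose a $P$-orbit in $\{1,\dots,m\}$, say of size $\ell^r$. Multiplying the coordinates in this orbit by $\alpha\in\mathbb F_{q^h}^\times$ defines an element of $\mathrm{GL}_n(\mathbb F_q)$ that centralizes $P$. Its determinant is $\operatorname{Norm}_{\mathbb F_{q^h}/\mathbb F_q}(\alpha)^{\ell^r}$, which takes every value in $\mathbb F_q^\times$ as $\alpha$ varies.

Thus every coset of $\mathrm{SL}_n(\mathbb F_q)$ contains an element centralizing $P$. Since restriction to $P$ is injective, $\mathrm{GL}_n(\mathbb F_q)$ acts trivially by conjugation on $CH^*(B\mathrm{SL}_n(\mathbb F_q))_{(\ell)}$. By the double coset formula, $\operatorname{res}\circ\operatorname{tr}$ is multiplication by $q-1$. So is $\operatorname{tr}\circ\operatorname{res}$. Hence restriction is an isomorphism, which proves part 3. ∎

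## References

[Br] D. Brokemper, *On the Chow ring of the classifying space of some Chevalley groups*, arXiv:1611.07735, version of November 2016.

[EG] D. Edidin and W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998), 595–634.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Gr] J. A. Green, *The characters of the finite general linear groups*, Trans. Amer. Math. Soc. 80 (1955), 402–447.

[Gu1] P. Guillot, *Chow rings and cobordism of some Chevalley groups*, Math. Proc. Cambridge Philos. Soc. 136 (2004); arXiv:math/0403413.

[Gu2] P. Guillot, *Steenrod operations on the Chow ring of a classifying space*, Adv. Math. 196 (2005); arXiv:math/0403415.

[MV] L. A. Molina Rojas and A. Vistoli, *On the Chow rings of classifying spaces for classical groups*, Rend. Sem. Mat. Univ. Padova 116 (2006); arXiv:math/0505560.

[Qu] D. Quillen, *On the cohomology and K-theory of the general linear groups over a finite field*, Ann. of Math. 96 (1972), 552–586.

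[Se] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.

[To1] B. Totaro, *The Chow ring of a classifying space*, Proc. Sympos. Pure Math. 67 (1999), 249–281.

[To2] B. Totaro, *Group Cohomology and Algebraic Cycles*, Cambridge University Press, 2014.

[Ve] G. Vezzosi, *On the Chow ring of the classifying stack of $\mathrm{PGL}_{3,\mathbb C}$*, J. reine angew. Math. 523 (2000), 1–54.

[Vi] A. Vistoli, *On the cohomology and the Chow ring of the classifying space of $\mathrm{PGL}_p$*, J. reine angew. Math. 610 (2007), 181–227.
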